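\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
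\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\begin{center}
{\Large\bf Integrating infinite-dimensional Lie algebras\\[1.6mm]
up to embedding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that every convenient Lie algebra is a complemented subalgebra of
the Lie algebra of a convenient complex Lie group. For Lie groups in
Milnor's sense, we prove an embedding theorem which covers all
Banach--Lie algebras, all (DF)-Lie algebras and all Lie algebras of
countable dimension, and we show that some hypothesis is needed there.
The construction also yields a complex Fr\'echet--Lie group without an
exponential function, and it embeds diffeomorphism groups into convenient
complex Lie groups.
\end{abstract}

\noindent
{\footnotesize {\em Classification}: 22E65 (Primary), 17B65, 46H05, 58B25 (Secondary)\\[2mm]
{\em Key words}: infinite-dimensional Lie group, Lie's Third Theorem,
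unit group, Leavitt algebra, direct limit, exponential function,
complexification}

\begin{center}
{\bf\Large Introduction}
\end{center}

\noindent
Lie's Third Theorem fails in infinite dimensions, and to decide how much
of it survives is the fundamental problem (FP3) of Neeb's
survey~\cite{Nee}. There are Banach--Lie algebras which belong to no Lie
group \cite{EK,DL}. Nor does the complexification of the Lie algebra
$\cV(M)$ of vector fields on a compact manifold of positive dimension
\cite{Lem}. Positive results are known for locally exponential Lie algebras
with discrete periods~\cite{GN}, and for locally finite Lie algebras of
countable dimension~\cite{FUN}. Other approaches replace Lie groups by
diffeological groups~\cite{Les} or by Lie $2$-groups~\cite{Woc}.

In this article we insist on Lie groups, but allow the Lie algebra to be
enlarged. We treat both standard settings: Milnor's~\cite{Mil}, denoted~(M),
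and the convenient setting of Kriegl and Michor~\cite{KM}, denoted~(C).
Write $\C^\infty$ for the space of finite sequences, with the finest
locally convex topology. Our results are as follows.
\begin{itemize}
\item
In (C), \emph{every} Lie algebra is a complemented subalgebra of the Lie
algebra of a complex Lie group (Theorem~\ref{thmC}). This includes all
Fr\'echet--Lie algebras, in particular all the counterexamples above.
\item
In (M), an embedding exists for all Banach--Lie algebras, all Lie algebras
on (DF)-spaces, and all projective limits of these (Theorem~\ref{thmM}).
For a Lie algebra of countable dimension, such as a Kac--Moody algebra or
the Virasoro algebra, the group can be taken to be $\C^\infty$ with a
polynomial group law.
\item
There are complex Lie groups without an exponential function which are
modelled on $\C^\infty$ and on a nuclear Fr\'echet space
(Section~\ref{secexp}). This answers Milnor's question about exponential
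functions in the negative for analytic Lie groups.
\item
In (C), each diffeomorphism group $\Diff(M)$ embeds in a complex Lie group.
In (M), each $k_\omega$-group does (Section~\ref{secgps}).
\item
In (M), every continuous homomorphism from $\cV(\bS^1)_\C$ to the Lie
algebra of any Lie group is zero (Section~\ref{secno}). So the two settings
really differ with regard to (FP3).
\end{itemize}
The first four results come from one theorem. Let $\cR$ be the infinite
tensor power of the Leavitt algebra of Section~\ref{secdil}; it has
countable dimension. An algebra is \emph{admissible} in (C) if it is a
convenient unital complex algebra. It is admissible in (M) if it is a
complete locally convex unital complex algebra with continuous
multiplication and the countable neighbourhood property
(see Section~\ref{secpol}).\\[2.5mm]
{\bf Unit Group Theorem.}
\emph{If $A$ is admissible and $B:=\cR\otimes A$, then the unit group
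$B^\times$ is a complex Lie group with Lie algebra~$B$.
It is biholomorphic to $B\times B$.}\\[2.5mm]
No spectral hypothesis is made, and $B^\times$ need not be open in~$B$.

Our starting point was Gl\"ockner's article~\cite{Sol}. It shows that direct
limits of finite-dimensional Lie groups, which are modelled on spaces of
countable dimension, behave much like finite-dimensional groups. Recently
Han and Saluta~\cite{HS} found a non-regular complex Lie group modelled on
$\C^\infty$, which still has an exponential function. They also found a
smooth Lie group with complete modelling space which has none. Our results
show that the Lie algebras of Lie groups modelled on $\C^\infty$ can contain
any Lie algebra of countable dimension.

The groups we construct are not regular in general, and this cannot be
avoided. By Pestov's theorem~\cite{Pes}, a Banach--Lie algebra with
finite-dimensional centre is itself integrable as soon as it embeds in the
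Lie algebra of a regular Lie group. We do not obtain a characterization of
the Lie algebras which embed in the setting~(M).

The proof combines three known ideas. The first is Whitehead's lemma from
algebraic $K$-theory~\cite{MiK}. The second is that a unit $x$ becomes
equivalent to $x\oplus x$ after tensoring with a Leavitt
algebra~\cite{Lea}, as in Cuntz's work on ${\mathcal O}_2$~\cite{Cun}.
The third is to recognize $\R^\infty$ by interlacing a direct system with
vector spaces, as in infinite-dimensional topology~\cite{Sak}.\\[2.5mm]
{\bf Prerequisites.}
For (M) we follow \cite{Nee,GN}. There, a map between complete complex
locally convex spaces is holomorphic if it is continuous and holomorphic on
affine lines, and such maps are smooth. For (C) we follow~\cite{KM}. There,
a map is smooth if it takes smooth curves to smooth curves, and it is
holomorphic if moreover its derivatives are complex linear. The Lie algebra
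of $G$ is written $L(G)$. A real Lie algebra is embedded by first passing to
its complexification.

\section{Polynomials on the steps of a direct sum}\label{secpol}

\begin{defn}
A locally convex space has the \emph{countable neighbourhood property}
(cnp) if, for each sequence $(p_k)$ of continuous seminorms, there are a
continuous seminorm $q$ and constants $M_k$ such that $p_k\leq M_kq$ for
all~$k$.
\end{defn}

\begin{numba}\label{cnp}
Normed spaces have the cnp, and it passes to subspaces, quotients and
completions. It also passes to countable direct sums $\bigoplus_n C_n$.
Indeed, if $p_k|_{C_n}\leq M_{k,n}q_n$ with $M_{k,n}\geq 1$, one can take
$q(z):=\sum_n(\max_{k\leq n}M_{k,n})\,q_n(z_n)$.
Hence $\C^\infty$, Silva spaces and (LB)-spaces have the cnp.
So do all (DF)-spaces (see~\cite{UB}).
\end{numba}

\begin{numba}
The following conventions let us treat the two settings together.
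\begin{itemize}
\item[(M)] A space is \emph{admissible} if it is a complete complex locally
convex space with the cnp. A multilinear map is admissible if it is
continuous.
\item[(C)] A space is \emph{admissible} if it is a convenient complex vector
space. A multilinear map is admissible if it is bounded.
\end{itemize}
In either case, countable direct sums and complemented subspaces of
admissible spaces are admissible. An admissible algebra is then a unital
associative algebra whose underlying space and multiplication are
admissible. A \emph{polynomial} is a finite sum of a constant and maps
$z\mto\beta(z,\ldots,z)$, with $\beta$ multilinear and admissible.
Compositions of polynomials are polynomials.
\end{numba}

Results similar to the next lemma can be found in \cite{Dah,UB}.

\begin{la}\label{steps}
Let $C_0,C_1,\ldots$ and $Y$ be admissible spaces. Put
$E:=\bigoplus_nC_n$ and $E_n:=C_0\oplus\cdots\oplus C_n$.
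If $f\colon E\to Y$ restricts to a polynomial on each $E_n$, then $f$ is
holomorphic.
\end{la}
\begin{proof}
In (C), bounded subsets of $E$ lie in some $E_n$. Hence each smooth curve
in $E$ is locally a smooth curve in some $E_n$, and the assertion follows.

In (M), we only need to prove continuity. The hypothesis is invariant under
translations, so it suffices to do this at~$0$. For $z=\sum_nz_n$ with
$z_n\in C_n$, put
\[
h_n(z):=f(z_0+\cdots+z_n)-f(z_0+\cdots+z_{n-1}).
\]
This is a finite sum of terms $\beta(z_{i_1},\ldots,z_{i_d})$, where $\beta$
is continuous and multilinear, all indices are $\leq n$, and at least one
index equals~$n$. Let $p$ be a continuous seminorm on~$Y$. Each term admits
an estimate
\[
p(\beta(z_{i_1},\ldots,z_{i_d}))\leq r(z_{i_1})\cdots r(z_{i_d})
\]
with a continuous seminorm $r$ on~$E_n$. Only countably many seminorms $r$
occur altogether. By the cnp, their restrictions to $C_i$ are dominated by
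multiples of one continuous seminorm~$q_i$. Thus there are constants $K_n$
such that
\[
p(f(z)-f(0))\leq\sum_np(h_n(z))\leq\sum_nK_nq_n(z_n)
\quad\mbox{if }\;\max_iq_i(z_i)\leq 1.
\]
The right-hand side is a continuous seminorm, and the condition describes a
$0$-neighbourhood in~$E$.
\end{proof}

\begin{numba}\label{tensor}
Let $\Gamma$ be a unital complex algebra of countable dimension and $A$ be
an admissible algebra. A basis of $\Gamma$ identifies $\Gamma\otimes A$ with
a countable direct sum of copies of~$A$, and we use the direct sum topology.
By Lemma~\ref{steps}, applied to the multiplication, $\Gamma\otimes A$ is an
admissible algebra. In particular, $\Gamma$ is admissible. We identify $A$
with $1\otimes A$ and $\Gamma$ with $\Gamma\otimes 1$, so that they commute.
\end{numba}

\section{Pairs of elements can be dilated to units}\label{secdil}

This section is purely algebraic.

\begin{numba}\label{leavitt}
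Let $(b_n)_{n\geq 0}$ be a basis of a complex vector space. For
$i\in\{0,1\}$, define operators $s_i$ and $t_i$ by
\[
s_ib_n:=b_{2n+i},\qquad t_ib_{2n+i}:=b_n,\qquad t_ib_{2n+1-i}:=0.
\]
Then $t_is_j=\delta_{ij}$ and $s_0t_0+s_1t_1=1$. From now on, $\Gamma$
denotes the algebra generated by these four operators (the Leavitt algebra).

Call an idempotent $e\in\Gamma$ \emph{large} if $e=st$ with $s,t\in\Gamma$
and $ts=1$. Taking for $s$ a product of $k$ of the $s_i$, we see that the
coordinate projection belonging to a residue class modulo $2^k$ is large.

Let $e=st$ and $e'=s't'$ be large and orthogonal. Then $ts'=t's=0$. Hence
$e+e'$ is large, as the elements $st_0+s't_1$ and $s_0t+s_1t'$ show.
Moreover $u:=st'$ and $v:=s't$ satisfy
\[
uv=e,\qquad vu=e',\qquad u^2=v^2=0.
\]
So $e,u,v,e'$ are $2\times 2$ matrix units.
\end{numba}

Define linear functionals $\tau_1,\tau_2$ on $\Gamma$ by letting
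$\tau_i(\gamma)$ be the coefficient of $b_{i-1}$ in $\gamma b_{i-1}$.
Then $\tau_i(1)=1$.

\begin{la}\label{dilate}
For each unital complex algebra $A$, there is a map
\[
F\colon A\times A\to(\Gamma\otimes A)^\times
\]
with the following properties. Both $F(x,y)$ and $F(x,y)^{-1}$ are
non-commutative polynomials in $x,y$ with coefficients in~$\Gamma$, which do
not depend on~$A$. Moreover:
\begin{itemize}
\item[\rm(a)] $F(x,y)=x$ if $xy=yx=1$.
\item[\rm(b)] $(\tau_1\otimes\id)(F(x,y))=x$ and
$(\tau_2\otimes\id)(F(x,y)^{-1})=y$ for all $x,y\in A$.
\item[\rm(c)] $F(1+ta,1-ta)^{\pm1}\equiv 1\pm ta$ modulo $t^2$, for all
$a\in A$.
\end{itemize}
\end{la}
\begin{proof}
Multiplying out, one finds that the matrices
\begin{equation}\label{white}
\begin{pmatrix}2x-xyx&xy-1\\ 1-yx&y\end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix}y&1-yx\\ xy-1&2x-xyx\end{pmatrix}
\end{equation}
are inverse to each other for all $x,y\in A$. Given orthogonal large
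idempotents $e,e'$, fix matrix units as in {\bf\ref{leavitt}} and set
\[
D_{e,e'}(x,y):=(1-e-e')+(2x-xyx)e+(xy-1)u+(1-yx)v+ye'.
\]
By (\ref{white}), this is a unit of $\Gamma\otimes A$ whose inverse is
polynomial in $x,y$, and
\begin{equation}\label{corner}
e\,D_{e,e'}(x,y)^{-1}e=ye.
\end{equation}
If $y=x^{-1}$, then $D_{e,e'}(x,y)=(1-e-e')+xe+x^{-1}e'$.

Let $e_1,\ldots,e_5$ be the coordinate projections for the residue classes
\[
0\bmod 4,\quad 1\bmod 4,\quad 2\bmod 4,\quad 3\bmod 8,\quad 7\bmod 8.
\]
They are large and pairwise orthogonal, and their sum is~$1$. Define
\begin{align*}
K(x,y)&:=D_{e_3+e_4,e_5}(x,y)\,D_{e_4+e_5,e_3}(x,y)\,D_{e_5+e_3,e_4}(x,y),\\
F(x,y)&:=D_{e_1,e_3}(y,x)^{-1}\,D_{e_2,e_4+e_5}(x,y)\,K(x,y)^2.
\end{align*}

(a) If $y=x^{-1}$, then each factor has the form $\sum_ix^{n_i}e_i$.
The exponent vectors of the three factors of $K$ are $(0,0,1,1,-1)$,
$(0,0,-1,1,1)$ and $(0,0,1,-1,1)$, with sum $(0,0,1,1,1)$. So the exponent
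vector of $F$ is
\[
(1,0,-1,0,0)+(0,1,0,-1,-1)+2\,(0,0,1,1,1)=(1,1,1,1,1).
\]

(b) Multiplication by $K$ or by $D_{e_2,e_4+e_5}$ on either side fixes
$e_1$. Hence (\ref{corner}) gives
\[
e_1F(x,y)e_1=e_1D_{e_1,e_3}(y,x)^{-1}e_1=xe_1.
\]
Likewise $K$ and $D_{e_1,e_3}$ fix $e_2$, so that $e_2F(x,y)^{-1}e_2=ye_2$.
It remains to note that $\tau_i(\gamma)=\tau_i(e_i\gamma e_i)$ and
$\tau_i(e_i)=1$ for $i\in\{1,2\}$.

(c) Apply (a) to the algebra $A[t]/(t^2)$, in which $1+ta$ and $1-ta$ are
inverse to each other.
\end{proof}

\section{Unit groups become Lie groups after tensoring}\label{secunit}

Let $A$ be admissible. Put $A_0:=A$ and $A_{n+1}:=\Gamma\otimes A_n$. Then
$A_n$ is complemented in $A_{n+1}$. The locally convex direct limit
$B:=\bigcup_nA_n$ is the admissible algebra $\cR\otimes A$, where
$\cR:=\bigcup_n\Gamma^{\otimes n}$. We prove the Unit Group Theorem in the
following more precise form.

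\begin{thm}\label{main}
There is a bijection $\Phi\colon B^\times\to B\times B$ which, used as a
global chart, makes $G(A):=B^\times$ a complex Lie group with the following
properties.
\begin{itemize}
\item[\rm(a)] In this chart, the group operations and the inclusion map
$\iota\colon G(A)\to B$ are polynomials when their arguments are restricted
to $A_n\times A_n$, for any~$n$.
\item[\rm(b)] $T_1(\iota)\colon L(G(A))\to B$ is an isomorphism of locally
convex spaces, and of Lie algebras for the commutator bracket on~$B$.
\item[\rm(c)] $\Phi(x)=(x,x^{-1})$ for all $x\in A^\times$.
\item[\rm(d)] A curve $\gamma$ in $G(A)$ is smooth if and only if
$\gamma$ and $t\mto\gamma(t)^{-1}$ are smooth as curves in~$B$.
\end{itemize}
\end{thm}
\begin{proof}
Put $E_n:=A_n\times A_n$ and $E:=B\times B$. Via $x\mto(x,x^{-1})$, identify
$B^\times$ with $G:=\bigcup_nG_n$, where
\[
G_n:=\{(x,y)\in E_n\colon xy=yx=1\}.
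\]
The group operations $(x,y)(x',y')=(xx',y'y)$ and $(x,y)^{-1}=(y,x)$ of
$G_n$ are restrictions of polynomials.

The map
\[
\pi_n\colon E_{n+1}\to E_n,\qquad
(X,Y)\mto\big((\tau_1\otimes\id)X,\,(\tau_2\otimes\id)Y\big)
\]
is a continuous linear projection onto~$E_n$. With $C_0:=E_0$ and
$C_{n+1}:=\ker\pi_n$, we have $E_n=C_0\oplus\cdots\oplus C_n$ and
$E=\bigoplus_nC_n$. Lemma~\ref{dilate}, applied to $A_n$, yields polynomials
\[
f_n\colon E_n\to E_{n+1},\qquad f_n(x,y):=(F(x,y),F(x,y)^{-1})
\]
such that
\begin{equation}\label{three}
f_n(E_n)\sub G_{n+1},\qquad f_n(g)=g\;\mbox{ for }g\in G_n,\qquad
\pi_n\circ f_n=\id_{E_n}.
\end{equation}

\emph{The chart.} Define polynomials $\Phi_n,\Psi_n\colon E_n\to E_n$
recursively by $\Phi_0:=\Psi_0:=\id$ and
\begin{align*}
\Phi_{n+1}(w)&:=\Phi_n(\pi_nw)+\big(w-f_n(\pi_nw)\big)
&&\mbox{for }w\in E_{n+1},\\
\Psi_{n+1}(z+c)&:=f_n(\Psi_n(z))+c
&&\mbox{for }z\in E_n,\;c\in C_{n+1}.
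\end{align*}
By the last identity in (\ref{three}), we have
$w-f_n(\pi_nw)\in C_{n+1}$ and $\pi_n\Psi_{n+1}(z+c)=\Psi_n(z)$.
It follows by induction that $\Phi_n$ and $\Psi_n$ are mutually inverse.

If $g\in G_n$, then $\pi_ng=g=f_n(g)$ and therefore
$\Phi_{n+1}(g)=\Phi_n(g)$. So there is a well-defined injective map
\[
\Phi\colon G\to E\quad\mbox{with}\quad\Phi|_{G_n}=\Phi_n|_{G_n}.
\]
If $z\in E_n$, then $\Psi_{n+1}(z)=f_n(\Psi_n(z))$ lies in $G_{n+1}$, and
$\Phi$ maps it to~$z$. Hence $\Phi$ is bijective. Its inverse $\Psi$
satisfies
\begin{equation}\label{psi}
\Psi|_{E_n}=\Psi_{n+1}|_{E_n}\quad\mbox{and}\quad\Psi(E_n)\sub G_{n+1}.
\end{equation}
In the chart $\Phi$, the product of $z,z'\in E_n$ is
$\Phi_{n+1}(\Psi_{n+1}(z)\Psi_{n+1}(z'))$, and the inverse of $z$ is
$\Phi_{n+1}(\Psi_{n+1}(z)^{-1})$. The map $\iota$ is the first component
of~$\Psi$. This proves~(a). By Lemma~\ref{steps}, $G$ is a complex Lie group
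and $\Psi\colon E\to B\times B$ is holomorphic.

Assertion (c) holds because $\Phi_0=\id$. One implication in (d) holds
because $\Psi$ is smooth. Conversely, a smooth curve in $B\times B$ with
values in $G$ lies locally in some $G_n$, where $\Phi$ agrees with the
polynomial~$\Phi_n$.

\emph{The Lie algebra.} The identity element is $o:=(1,1)$, and
$\Phi(o)=o$. Let $T\colon E\to B\times B$ be the derivative of $\Psi$
at~$o$. Differentiating the relation $xy=1$ gives $T(z)=(a,-a)$, where
$a=T_1(\iota)(z)$. For $z\in E_n$ we have
$\Phi_{n+1}(\Psi(o+tz))=o+tz$ by (\ref{psi}). Therefore
$d\Phi_{n+1}(o)(T(z))=z$, and $T$ is injective.

Given $a\in A_n$, consider the curve $\gamma(t):=f_n(1+ta,1-ta)$ in
$G_{n+1}$. By Lemma~\ref{dilate}\,(c), $\gamma(0)=o$ and
$\gamma'(0)=(a,-a)$. Differentiating
$\Psi(\Phi_{n+1}(\gamma(t)))=\gamma(t)$ at $t=0$, we get
\[
T\big(d\Phi_{n+1}(o)(a,-a)\big)=(a,-a).
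\]
Hence $T_1(\iota)$ is bijective, and its inverse is given on $A_n$ by the
admissible linear map $a\mto d\Phi_{n+1}(o)(a,-a)$. Since $B$ is the direct
limit of the $A_n$, the inverse is admissible. (In (C), isomorphisms are
understood bornologically, as usual.)

Finally, let $X_a$ be the left invariant vector field corresponding to
$a\in B$. Differentiating $\iota(gh)=\iota(g)\iota(h)$ in $h$ at~$1$ gives
\begin{equation}\label{leftinv}
(X_a\iota)(g)=\iota(g)\,a.
\end{equation}
Thus $[X_a,X_b]\iota=\iota\cdot(ab-ba)$, which completes the proof of~(b).
\end{proof}

\begin{rem}\label{polyn}
If $A$ has countable dimension, then so has $B$. In this case $G(A)$ is a
\emph{polynomial Lie group}: it is $\C^\infty$ with group operations that
are polynomial on each finite-dimensional subspace. For $A=M_n(\C)$ it
contains $\GL_n(\C)$. In contrast, polynomial group laws on $\C^n$ are
nilpotent~\cite{Laz}.
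\end{rem}

\section{Lie algebras are integrable up to embedding}\label{secalg}

\begin{numba}\label{pbw}
Let $\cg$ be a complex Lie algebra with enveloping algebra $U(\cg)$. By the
Poincar\'e--Birkhoff--Witt Theorem, symmetrization identifies $U(\cg)$ with
$\bigoplus_{n\geq0}S^n(\cg)$, naturally in~$\cg$. Let
$\pi\colon U(\cg)\to\cg$ be the projection onto $S^1(\cg)$. By naturality,
applied to the free Lie algebra on $n$ generators, $\pi(x_1\cdots x_n)$ is a
linear combination of the brackets
\[
[x_{\sigma(1)},[x_{\sigma(2)},\ldots,[x_{\sigma(n-1)},x_{\sigma(n)}]\cdots]],
\qquad\sigma\in S_n,
\]
with coefficients that depend only on $\sigma$.
\end{numba}

We begin with (C). If $V$ is convenient, then the bounded endomorphisms of
$V$ form a convenient algebra $\cL(V)$ \cite[Sections~3 and~5]{KM}.

\begin{thm}\label{thmC}
Let $\cg$ be a convenient vector space with a bounded Lie bracket. Then
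there are a convenient complex Lie group $G$, biholomorphic to its modelling
space, and a bounded Lie algebra homomorphism $\cg\to L(G)$ which has a
bounded linear left inverse.
\end{thm}
\begin{proof}
We may assume that $\cg$ is complex. Let $V$ be the space of linear maps
$\phi\colon U(\cg)\to\cg$ for which all of the multilinear maps
\[
\phi_n(x_1,\ldots,x_n):=\phi(x_1\cdots x_n),\qquad n\geq 0,
\]
are bounded. Via $\phi\mto(\phi_n)_n$, we view $V$ as a subspace of the
product over $n$ of the convenient spaces of bounded $n$-linear maps
$\cg^n\to\cg$. This subspace is defined by the equations
\[
\phi_n(\ldots,x,y,\ldots)-\phi_n(\ldots,y,x,\ldots)
=\phi_{n-1}(\ldots,[x,y],\ldots).
\]
So it is closed, and hence convenient.

Put $(\rho(x)\phi)(u):=\phi(ux)$. The bilinear map $(x,\phi)\mto\rho(x)\phi$
is bounded, and $\rho\colon\cg\to A:=\cL(V)$ is a bounded homomorphism of
Lie algebras. By {\bf\ref{pbw}} we have $\pi\in V$, and
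$(\rho(x)\pi)(1)=x$. Thus $S\mto(S\pi)(1)$ is a bounded left inverse
of~$\rho$. As $A$ is complemented in $\cR\otimes A$, Theorem~\ref{main}
shows that $G:=G(A)$ is as required.
\end{proof}

In (M) we need a growth condition. It weakens the asymptotic estimates
of~\cite{BCR}, which were used in~\cite{ESW} to topologize $U(\cg)$.

\begin{defn}
A locally convex Lie algebra $\cg$ has \emph{uniform brackets} if, for each
continuous seminorm $p$, there are a continuous seminorm $q$ and constants
$c_n$ such that
\begin{equation}\label{unif}
p([x_1,[x_2,\ldots,[x_{n-1},x_n]\cdots]])\leq c_n\,q(x_1)\cdots q(x_n)
\end{equation}
for all $n\in\N$ and $x_1,\ldots,x_n\in\cg$.
\end{defn}

Continuity of the bracket gives (\ref{unif}) with a seminorm $q$ that
depends on~$n$. Hence every locally convex Lie algebra with the cnp has
uniform brackets. The condition passes to subalgebras, products and
complexifications, and so to projective limits.

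\begin{thm}\label{thmM}
Let $\cg$ be a locally convex Lie algebra with uniform brackets. Then $\cg$
is isomorphic, as a topological Lie algebra, to a subalgebra of $L(G)$ for
a complex Lie group $G$ in Milnor's sense which is biholomorphic to a
complete locally convex space. If $\cg$ has countable dimension and carries
the finest locally convex topology, then $G$ can be chosen as a polynomial
Lie group.
\end{thm}
\begin{proof}
Again we may assume that $\cg$ is complex. For the last assertion, take
$A:=U(\cg)$ and use Remark~\ref{polyn}.

In general, fix a continuous seminorm $q$ on~$\cg$. For each sequence
$c=(c_n)_{n\geq 0}$ of positive numbers, define a seminorm on $U(\cg)$ by
\[
P_c(u):=\inf\sum_j|\lambda_j|\,c_{n_j}\,q(x_{j,1})\cdots q(x_{j,n_j}).
\]
The infimum extends over all representations of $u$ as a finite sum
$\sum_j\lambda_jx_{j,1}\cdots x_{j,n_j}$ with $\lambda_j\in\C$, $n_j\geq0$
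and $x_{j,i}\in\cg$.

Any countably many sequences $c$ are dominated by multiples of a single one.
So the topology defined by the $P_c$ has the cnp. If
$d_n:=\max\{1,c_0,\ldots,c_{2n}\}$, then $c_{n+m}\leq d_nd_m$ and hence
\[
P_c(uu')\leq P_d(u)P_d(u').
\]
The Hausdorff completion $A_{(q)}$ of $U(\cg)$ is therefore an admissible
algebra. The natural Lie algebra homomorphism $\cg\to A_{(q)}$ is
continuous, since $P_c(x)\leq c_1q(x)$.

Given $p$, choose $q$ as in (\ref{unif}). By {\bf\ref{pbw}}, there is a
sequence $c$ such that
$p(\pi(x_1\cdots x_n))\leq c_nq(x_1)\cdots q(x_n)$ for all~$n$. Then
$p\circ\pi\leq P_c$, and in particular $p\leq P_c$ on~$\cg$. Consequently
$\cg\to\prod_qA_{(q)}$ is a topological embedding.

Each group $G(A_{(q)})$ has a global chart onto a vector space, and a map
into a product of locally convex spaces is holomorphic if its components
are. So $G:=\prod_qG(A_{(q)})$ is a complex Lie group. Its Lie algebra
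$\prod_q\cR\otimes A_{(q)}$ contains $\prod_qA_{(q)}$.
\end{proof}

\section{Complex Lie groups without an exponential function}\label{secexp}

We work in (M) and show:

\begin{thm}\label{noexp}
There are a polynomial Lie group and a complex Lie group biholomorphic to a
nuclear Fr\'echet space, neither of which has an exponential function.
\end{thm}

The second group is obtained by completing the first.

\begin{la}\label{complete}
Let $G=\C^\infty$ be a polynomial Lie group, $Y$ be a Banach space, and
$\Lambda\colon G\to Y$ be polynomial on finite-dimensional subspaces. Then
$\C^\infty$ is dense in a nuclear Fr\'echet space $\wh{G}$ to which the group
operations and $\Lambda$ extend holomorphically. The extended operations make
$\wh{G}$ a complex Lie group.
\end{la}
\begin{proof}
For a weight $w=(w_n)_{n\in\N}$ with $w_n\geq1$, let $\ell^1(w)$ be the
Banach space with norm $\sum_nw_n|z_n|$. Let $f$ be any map from $\C^\infty$
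to a Banach space which is polynomial on finite-dimensional subspaces. We
claim that $f$ extends holomorphically to $\ell^1(w)$ for all sufficiently
large~$w$. Indeed, the polynomial
\[
h_n(z):=f(z_1,\ldots,z_n,0,\ldots)-f(z_1,\ldots,z_{n-1},0,\ldots)
\]
is divisible by $z_n$. So there is $K_n$ with $\|h_n(z)\|\leq K_n|z_n|$
whenever $|z_1|,\ldots,|z_n|\leq n$. If $w_n\geq2^nK_n$ for all $n$, then
$f(0)+\sum_nh_n$ converges uniformly on bounded subsets of $\ell^1(w)$. This
proves the claim. Interlacing coordinates, we get it also for maps on
$\C^\infty\times\C^\infty$.

Choose $w^{(0)}$ such that $\Lambda$ extends to $\ell^1(w^{(0)})$. Then
choose weights with $w^{(k+1)}_n\geq2^nw^{(k)}_n$ such that multiplication
and inversion extend holomorphically from arguments in $\ell^1(w^{(k+1)})$
to values in $\ell^1(w^{(k)})$. The Fr\'echet space
$\wh{G}:=\bigcap_k\ell^1(w^{(k)})$ is nuclear, since the inclusions between
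consecutive steps are nuclear. By density, the extensions are compatible
with each other and satisfy the group axioms.
\end{proof}

Note that $L(G)$ is a dense subalgebra of $L(\wh{G})$. By
Theorem~\ref{thmM}, every Lie algebra of countable dimension is thus also a
subalgebra of the Lie algebra of a nuclear complex Fr\'echet--Lie
group.\\[2.5mm]
{\bf Proof of Theorem~\ref{noexp}.}
Let $A:=\C[\xi]$ be the polynomial algebra, $B:=\cR\otimes A$ and $G:=G(A)$.
Choose a linear functional $\tau$ on $\cR$ with $\tau(1)=1$. For $g\in G$,
let $\Lambda_k(g)$ be the coefficient of $\xi^k$ in
$(\tau\otimes\id)(\iota(g))\in\C[\xi]$, and put $\Lambda_{-1}:=0$. The map
\[
\Lambda\colon G\to\ell^\infty,\qquad
g\mto\big((k!)^2\Lambda_k(g)\big)_{k\geq0}
\]
is polynomial on finite-dimensional subspaces. Let $\wh{G}$ be as in
Lemma~\ref{complete}.

By (\ref{leftinv}), the left invariant vector field of $\xi\in L(G)$
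satisfies $X_\xi\Lambda_k=\Lambda_{k-1}$ on $G$, and hence on $\wh{G}$ by
continuity. Suppose that $\gamma\colon\R\to\wh{G}$ is a smooth homomorphism
with $\gamma'(0)=\xi$. Then
$(\Lambda_k\circ\gamma)'=\Lambda_{k-1}\circ\gamma$, while $\Lambda_0(1)=1$
and $\Lambda_k(1)=0$ for $k\geq 1$. Therefore
$\Lambda_k(\gamma(t))=t^k/k!$. This gives $\Lambda(\gamma(1))=(k!)_{k\geq 0}$,
which is not in $\ell^\infty$. So there is no such homomorphism into
$\wh{G}$, and hence none into~$G$.\Punkt

\begin{rem}
Direct limit Lie groups are topological groups with Lie algebra
\cite[Theorem~3.4]{Sol}. The group $G$ just used is not, although it has the
same kind of modelling space. With $u,v$ as in {\bf\ref{leavitt}}, both
$\gamma(t):=1+t\xi u$ and $\eta(t):=1+tv$ are smooth one-parameter groups.
But $(\gamma(1/n)\eta(1/n))^n$ has degree $n$ in~$\xi$. This sequence lies in
no finite-dimensional subspace of $B$, so it diverges.
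\end{rem}

\section{Large classes of groups embed in complex Lie groups}\label{secgps}

Pressley and Segal \cite[Section~3.3]{PS} argue that $\Diff(\bS^1)$ has no
complexification, by integrating copies of ${\mathfrak{sl}}_2(\C)$ inside a
complex Lie group. This step is not available in the groups $G(A)$, and we
obtain:

\begin{thm}\label{diff}
The following hold in {\rm(C)}.
\begin{itemize}
\item[\rm(a)] If the smooth functions on a Lie group $H$ separate points,
then $H$ admits an injective smooth homomorphism into a complex Lie group.
\item[\rm(b)] For each $\sigma$-compact finite-dimensional manifold $M$,
there is an injective homomorphism $j$ from $\Diff(M)$ into a complex Lie
group, such that a curve $t\mto j(\phi_t)$ is smooth if and only if
$(t,m)\mto\phi_t(m)$ is smooth.
\end{itemize}
\end{thm}
\begin{proof}
(a) The space $V:=C^\infty(H,\C)$ is convenient. By cartesian closedness of
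convenient calculus, right translation defines a smooth map
$\rho\colon H\to A:=\cL(V)$. It is an injective homomorphism into
$A^\times$. By Theorem~\ref{main}\,(c), it is smooth as a map into $G(A)$.

(b) Put $V:=C^\infty(M,\C)$, $A:=\cL(V)$ and $j(\phi)f:=f\circ\phi^{-1}$. By
Theorem~\ref{main}\,(c), $t\mto j(\phi_t)$ is smooth in $G(A)$ if and only if
both curves $t\mto j(\phi_t)^{\pm1}$ are smooth in $\cL(V)$. By the uniform
boundedness principle \cite[Section~5]{KM} and cartesian closedness, this
means that $(t,m)\mto f(\phi_t^{\mp1}(m))$ is smooth for all $f\in V$.
Equivalently, both maps $(t,m)\mto\phi_t^{\pm1}(m)$ are smooth. By the
Implicit Function Theorem, it suffices that one of them is.
\end{proof}

For compact $M$, part (b) says that $\Diff(M)$ is a smoothly initial Lie
subgroup of a convenient complex Lie group.

A \emph{$k_\omega$-space} is a Hausdorff space which is the direct limit of
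an ascending sequence of compact subsets $K_n$. Such a space is normal, each
of its compact subsets lies in some $K_n$, and finite products of
$k_\omega$-spaces are $k_\omega$. Examples of $k_\omega$-groups are the
$\sigma$-compact locally compact groups, and Kac--Moody groups with the
Kac--Peterson topology (see~\cite{GGH} for all of this).

\begin{thm}\label{kom}
Every $k_\omega$-group $H$ is isomorphic to a closed subgroup of a complex
Lie group in Milnor's sense which is biholomorphic to a complete locally
convex space.
\end{thm}
\begin{proof}
The space $C(H)$ is a Fr\'echet space in the compact-open topology. Its dual
$A$ consists of the complex Radon measures with compact support. Give $A$ the
topology of uniform convergence on compact subsets of $C(H)$, in which it is
complete. If $Q_1,Q_2,\ldots$ are compact subsets of a Fr\'echet space, then
$\{0\}\cup\bigcup_k\varepsilon_kQ_k$ is compact for suitable
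$\varepsilon_k>0$. Hence $A$ has the cnp.

By the Banach--Dieudonn\'e Theorem, $A$ is the topological direct limit of
the weak-$*$ compact sets
\[
M_n:=\{\mu\in A\colon{\rm supp}(\mu)\sub K_n,\;\|\mu\|\leq n\}.
\]
Convolution maps $M_n\times M_n$ into some $M_m$. It is weak-$*$ continuous
there, because a continuous function on $K_n\times K_n$ is a uniform limit of
finite sums of functions $f_1\otimes f_2$. As $A\times A$ is a
$k_\omega$-space, convolution is continuous. So $A$ is admissible.

The homomorphism $H\to A^\times$, $h\mto\delta_h$ is continuous as a map
into $A$, since it is continuous on each $K_n$. It is a topological embedding
because $H$ is completely regular. Its image is the set of unital
multiplicative functionals, which is closed in~$A$. Hence
$h\mto(\delta_h,\delta_{h^{-1}})$ is a closed embedding into $A\times A$.
Now apply Theorem~\ref{main}\,(c).
\end{proof}

For $H=\R$, the continuous one-parameter group $t\mto\delta_t$ of the complex
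Lie group $G(A)$ is nowhere differentiable, as one sees by evaluating it on a
nowhere differentiable function.

\section{A Lie algebra which does not embed in Milnor's setting}\label{secno}

By Theorem~\ref{thmM}, the complexified Lie algebra of real analytic vector
fields on the circle, which is a Silva space, embeds in the Lie algebra of a
Lie group in Milnor's sense. For smooth vector fields the opposite holds.

\begin{thm}\label{noembed}
Let $G$ be any Lie group in Milnor's sense. Then every continuous
homomorphism of real Lie algebras $\phi\colon\cV(\bS^1)_\C\to L(G)$ is zero.
\end{thm}

For the circle, this extends Lempert's theorem~\cite{Lem} to subalgebras. It
also shows that Theorem~\ref{diff} fails in (M). Indeed, the derivative of a
smooth homomorphism from $\Diff(\bS^1)$ to a complex Lie group extends to
$\cV(\bS^1)_\C$, and therefore vanishes. No exponential function is assumed
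in the theorem or in the next lemma.

\begin{la}\label{eigen}
For each continuous seminorm $p$ on $L(G)$ there is a continuous seminorm $q$
with the following property. For all $x\in L(G)$ and $N\in\N$, there is
$K>0$ such that
\[
p(y)\leq K|\lambda|^{-N-1}q(y)\quad\mbox{whenever }[x,y]=\lambda y
\mbox{ with }\lambda\in\R\setminus\{0\}.
\]
\end{la}
\begin{proof}
The adjoint action is continuous. So there are an identity neighbourhood
$U\sub G$ and a continuous seminorm $r$ such that $p(\Ad(g)z)\leq r(z)$ for
all $g\in U$ and $z\in L(G)$. Choose $q\geq r$ such that
$r([z,y])\leq q(z)q(y)$.

Write $\delta(c):=c^{-1}c'$ for the left logarithmic derivative. For each
$N\geq 0$, there is a smooth curve $c$ defined near $0$ with $c(0)=1$ and
$\delta(c)(t)=x+O(t^N)$. For $N=0$, take $c=1$. Suppose that
$\delta(c)(t)=x+t^Na+O(t^{N+1})$. Let $\kappa$ be a chart with $\kappa(1)=0$
and $T_1(\kappa)=\id$, and put $d(t):=\kappa^{-1}(-t^{N+1}a/(N+1))$. Then
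\[
\delta(cd)=\Ad(d)^{-1}\delta(c)+\delta(d)=x+O(t^{N+1}),
\]
which completes the induction.

Given $N$, choose such a curve $c$ and $T,M>0$ with $c([0,T])\sub U$ and
$q(\delta(c)(t)-x)\leq Mt^N$ on $[0,T]$. Let $[x,y]=\lambda y$ with
$\lambda>0$. The curve $\eta(t):=e^{-\lambda t}\Ad(c(t))y$ satisfies
$\eta(0)=y$ and
\[
\eta'(t)=e^{-\lambda t}\Ad(c(t))\,[\delta(c)(t)-x,\,y].
\]
Hence
\[
p(y)\leq p(\eta(T))+\int_0^Tp(\eta'(t))\,dt
\leq\big(e^{-\lambda T}+M\,N!\,\lambda^{-N-1}\big)\,q(y).
\]
This is the required estimate for $\lambda>0$. For $\lambda<0$, replace $x$
by~$-x$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{noembed}.}
The vector fields $v_k:=e^{ik\theta}\partial_\theta$ satisfy
$[v_j,v_k]=i(k-j)v_{j+k}$. Put $x:=\phi(-iv_0)$. For $\zeta\in\C$, we have
\[
[x,\phi(\zeta v_k)]=k\,\phi(\zeta v_k).
\]
Let $p$ and $q$ be as in Lemma~\ref{eigen}. As $\phi$ is continuous,
$q(\phi(\zeta v_k))=O(|k|^m)$ for some $m\in\N$. The lemma, with $N:=m$,
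shows that $p(\phi(\zeta v_k))\to0$. Since $p$ was arbitrary,
$\phi(\zeta v_k)\to0$ as $|k|\to\infty$. For fixed $j$, continuity of the
bracket now gives
\[
(j+2k)\,\phi(\zeta v_j)=[\phi(-i\zeta v_{-k}),\phi(v_{j+k})]\to0
\quad\mbox{as }k\to\infty.
\]
Thus $\phi(\zeta v_j)=0$ for all $\zeta$ and~$j$. The $v_j$ span a dense
subspace, so $\phi=0$.\Punkt

\end{document}
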